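# Unsteady problems with symmetric gradient structure and measurable exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence of weak solutions of parabolic systems with $p(t,x)$-growth in the symmetric gradient, for every measurable exponent with $1<p^-\le p^+<\infty$ and on every bounded open set. This removes the log-Hölder continuity of the exponent, the Lipschitz regularity of the domain and the bound $p^->\frac{2d}{d+2}$ from the existence theory of Kaltenbach and Růžička, and it admits lower-order terms of much faster growth. The same proof solves the unsteady $p(\cdot,\cdot)$-Navier–Stokes equations for every bounded measurable exponent with $p^->\frac{2d}{d+2}$. The main tool is a point-wise compensated compactness theorem for Young measures, which takes the place of both integration by parts in time and Lipschitz truncation.

## 1 Introduction

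Let $\Omega\subseteq\mathbb R^d$, $d\ge2$, be open and bounded, with no condition on its boundary. For $0<T<\infty$ put $I:=(0,T)$ and $Q_T:=I\times\Omega$, and write $z=(t,x)$. This paper concerns the system

$$
\partial_tu-\operatorname{div}S(\cdot,\varepsilon(u))+b(\cdot,u)=f-\operatorname{div}F\quad\text{in }Q_T \tag{1.1}
$$

and its incompressible counterpart, the unsteady $p(\cdot,\cdot)$-Navier–Stokes equations

$$
\partial_tu-\operatorname{div}S(\cdot,\varepsilon(u))+\operatorname{div}(u\otimes u)+b(\cdot,u)+\nabla\pi=f-\operatorname{div}F,\qquad\operatorname{div}u=0\quad\text{in }Q_T. \tag{1.2}
$$

Both are supplemented with $u=0$ on $I\times\partial\Omega$ and $u(0)=u_0$. The symmetric gradient $\varepsilon(u):=\frac12(\nabla u+\nabla u^\top)$ takes values in the space $\mathbb M$ of symmetric $d\times d$ matrices.

We call an exponent $p:Q_T\to(1,\infty)$ *admissible* if it is measurable and

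$$
1<p^-:=\operatorname{ess\,inf}p\le p^+:=\operatorname{ess\,sup}p<\infty .
$$

For such an exponent we require, for a.e. $z\in Q_T$ and all $A,B\in\mathbb M$:

- **(S.1)** $S:Q_T\times\mathbb M\to\mathbb M$ is a Carathéodory mapping.
- **(S.2)** $|S(z,A)|\le C_0|A|^{p(z)-1}+\beta(z)$, where $C_0>0$ and $\beta\in L^{p'(\cdot,\cdot)}(Q_T)$.
- **(S.3)** $S(z,A):A\ge c_0|A|^{p(z)}-c_1(z)$, where $c_0>0$ and $0\le c_1\in L^1(Q_T)$.
- **(S.4)** $(S(z,A)-S(z,B)):(A-B)\ge0$.

This includes the structure assumed in [KR], whose shift parameter can be absorbed into the constants, $\beta$ and $c_1$. With $p_\sharp:=\max\{2,p^-\frac{d+2}{d}\}$ we further require, for a.e. $z$ and all $a\in\mathbb R^d$:

- **(B.1)** $b:Q_T\times\mathbb R^d\to\mathbb R^d$ is a Carathéodory mapping.
- **(B.2)** For every $\delta>0$ there is $\eta_\delta\in L^1(Q_T)$ with $|b(z,a)|\le\delta\big(|a|^{p_\sharp}+|b(z,a)\cdot a|\big)+\eta_\delta(z)$.
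- **(B.3)** $b(z,a)\cdot a\ge-c_2(z)$, where $0\le c_2\in L^1(Q_T)$.

Condition (B.2) holds if $|b(z,a)|\le\gamma(1+|a|)^r+\eta(z)$ with $r<p_\sharp$ and $\eta\in L^1(Q_T)$. It also holds for $b(z,a)=\varphi(|a|)a$ with any continuous $\varphi\ge0$.

Our starting point is the following result of Kaltenbach and Růžička [KR, Section 8].

**Theorem 1.1** ([KR])**.** *Let $\Omega$ be a Lipschitz domain and let $p$ be log-Hölder continuous on $Q_T$ with $p^->\frac{2d}{d+2}$. Assume (S.1)–(S.4), (B.1), (B.3) and $|b(z,a)|\le\gamma(1+|a|)^r+\eta(z)$, where $\eta\in L^{(p^-)'}(Q_T)$ and $r\,(p^-)'<\min\{p^-+2,p^-\frac{d+2}d\}$. Then (1.1) has a weak solution for all $u_0\in L^2(\Omega)^d$, $f\in L^{(p^-)'}(Q_T)^d$ and $F\in L^{p'(\cdot,\cdot)}(Q_T,\mathbb M)$.*

They deduce it from an abstract existence theorem for pseudo-monotone operators [KR, Section 7]. That theorem rests on a formula of integration by parts in time, which is proved by smoothing and uses the regularity of $p$ and $\partial\Omega$. For monotone equations modelled on the $p(t,x)$-Laplacian, measurable exponents had been treated by Alkhutov and Zhikov [AZ].

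The system (1.2) is named in [KR] as the long-term goal of the theory. For constant $p>\frac{2d}{d+2}$ it was solved by Diening, Růžička and Wolf [DRW] with the parabolic Lipschitz truncation; see also [BDS]. For variable exponents, the best results known to us are the following (cf. the overview in [BK]).

- Zhikov and Pastukhova [Zh, Pa, ZP2] allow discontinuous exponents in the range $\frac{3d}{d+2}<p^-\le p^+<\min\{p^-+2,p^-\frac{d+2}d\}$.
- Kaltenbach [Ka] treats log-Hölder continuous exponents with $p^->\frac{3d}{d+2}$.
- Bulíček, Gwiazda, Skrzeczkowski and Woźnicki [BGSW] need log-Hölder continuity only in $x$, uniformly in $t$, but assume $p^-\ge\frac{3d+2}{d+2}$.

The lack of a parabolic Lipschitz truncation for variable exponents has been identified as the obstacle to further progress [Ko, BK].

We prove the following for every bounded open set and every admissible exponent.

1. The abstract existence theorem of [KR] remains true (Theorem 5.2).
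2. The system (1.1) has a weak solution satisfying the energy inequality, under (S.1)–(S.4) and (B.1)–(B.3) alone (Theorem 6.1).
3. The same holds for (1.2) if $p^->\frac{2d}{d+2}$ (Theorem 6.1).

In three dimensions the last result lowers the threshold from $\frac95$ to $\frac65$. To our knowledge it is new even for smooth non-constant exponents. In the last two results the solution is in general not an admissible test function, and we claim neither uniqueness nor the energy equality.

The main difficulty is to identify the weak limit of the stresses $\Sigma_n=S(\cdot,\varepsilon(u_n))$ of approximate solutions. Let $E_n$ and $Z_n$ be the deviations of $\varepsilon(u_n)$ and $\Sigma_n$ from their weak limits. For each $\alpha>0$, the equation implies that a singular integral $U_\alpha$ maps $Z_n-\alpha E_n$ to $Z_n+\alpha E_n$, up to an error tending strongly to zero. This operator is a contraction on $L^2$ and is bounded on each $L^r$, $1<r<\infty$, uniformly in $\alpha$.

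The relation survives multiplication by the indicator function of any measurable set. It therefore yields an inequality for the Young measure of $(E_n,Z_n)$ at almost every point $z$. The exponent enters only after $z$ has been fixed, when it is just a number.

Several ingredients have predecessors. Parabolic compensated compactness was brought to these problems by Zhikov and Pastukhova [ZP1]. Elliptic div-curl lemmas with very weak control of the errors are due to Conti, Dolzmann and Müller [CDM], and div-curl inequalities for Young measures were combined with monotonicity in [DHM]. Truncating a sequence and then applying a Fourier multiplier is a device of Fonseca and Müller [FM], whose theory was extended to parabolic problems with constant exponents by Schiffer and Xylander [SX]. The variables $Z\pm\alpha E$ are those of Minty's parametrization of monotone graphs, and our choice of $\alpha$ corresponds to the intrinsic scaling in [DRW].

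**Plan of the paper:** Section 2 collects facts on operators, function spaces and Young measures. Section 3 constructs $U_\alpha$. Section 4 proves the compensated compactness theorem. Section 5 contains the abstract existence result, and Section 6 treats (1.1) and (1.2).

## 2 Preliminaries

### 2.1 Operators

We use a theorem of Brezis, in the form recorded in [KR, Section 2.1].

**Proposition 2.1.** *Let $X,Y$ be reflexive Banach spaces, $D\subseteq X$ a dense subspace, and $L:D\to X^*$, $\gamma_0:D\to Y$ linear mappings such that:*

- **(L.1)** *$\gamma_0(D)$ is dense in $Y$, and $\{(x,Lx,\gamma_0x)\mid x\in D\}$ is closed in $X\times X^*\times Y$.*
- **(L.2)** *$\langle Lx,x\rangle+c\|\gamma_0x\|^2\ge0$ on $D$ for some $c>0$.*
- **(L.3)** *The restriction of $L$ to $\ker\gamma_0$ is maximal monotone.*

*Let $\mathcal A:D\to X^*$ satisfy:*

- **(A.1)** *$\langle\mathcal Ax,x\rangle/\|x\|\to\infty$ as $\|x\|\to\infty$, $x\in D$.*
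- **(A.2)** *If $x_n,x\in D$, $x_n\rightharpoonup x$ in $X$, $\sup_n\|Lx_n\|<\infty$ and $\limsup_n\langle\mathcal Ax_n,x_n-x\rangle\le0$, then $\langle\mathcal Ax,x-y\rangle\le\liminf_n\langle\mathcal Ax_n,x_n-y\rangle$ for all $y\in X$.*
- **(A.3)** *$\|\mathcal Ax\|\le\psi(\|x\|,\|\gamma_0x\|)+\theta\|Lx\|$ on $D$, where $\theta\in[0,1)$ and $\psi$ is bounded on bounded sets.*

*Then for all $x^*\in X^*$ and $y_0\in Y$ there is $x\in D$ with $Lx+\mathcal Ax=x^*$ and $\gamma_0x=y_0$.*

We also need Rockafellar's criterion [Ro]. Every reflexive space $X$ has an equivalent norm for which $X$ and $X^*$ are strictly convex. If $J$ is the duality mapping of such a norm, then a monotone set $\mathcal M\subseteq X\times X^*$ is maximal monotone if and only if $\{x^*+Jx\mid(x,x^*)\in\mathcal M\}=X^*$.

### 2.2 Variable exponent Bochner–Lebesgue spaces

A parameter $\kappa\in\{0,1\}$ lets us treat both systems together: $\kappa=0$ refers to (1.1) and $\kappa=1$ to (1.2). Put

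$$
\mathcal V:=\{v\in C_0^\infty(\Omega)^d\mid\kappa\operatorname{div}v=0\},
$$

and let $Y$ be the closure of $\mathcal V$ in $L^2(\Omega)^d$. For admissible $q,p$, let $X^{q,p}(t)$ be the closure of $\mathcal V$ with respect to $\|\cdot\|_{L^{q(t,\cdot)}(\Omega)}+\|\varepsilon(\cdot)\|_{L^{p(t,\cdot)}(\Omega)}$. Following [KR, Ka], set

$$
\mathcal X^{q,p}:=\{u\in L^{q(\cdot,\cdot)}(Q_T)^d\mid\varepsilon(u)\in L^{p(\cdot,\cdot)}(Q_T,\mathbb M),\ u(t)\in X^{q,p}(t)\text{ for a.e. }t\in I\}.
$$

The mapping $u\mapsto(u,\varepsilon(u))$ identifies $\mathcal X^{q,p}$ with a subspace of $L^{q(\cdot,\cdot)}\times L^{p(\cdot,\cdot)}$. This subspace is closed, because a convergent sequence has a subsequence converging on almost every time slice. Hence $\mathcal X^{q,p}$ is a reflexive Banach space, and each of its functionals has the form

$$
\langle\mathcal J(f,F),u\rangle:=\int_{Q_T}f\cdot u+F:\varepsilon(u)\,dz,\qquad f\in L^{q'(\cdot,\cdot)},\quad F\in L^{p'(\cdot,\cdot)} .
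$$

No continuity of the exponents is needed here (cf. [KR, Section 4]).

**Lemma 2.2.** *The products $\varphi v$ with $\varphi\in C_0^\infty(I)$ and $v\in\mathcal V$ span a dense subspace of $\mathcal X^{q,p}$.*

*Proof.* Suppose that $\mathcal J(f,F)$ vanishes on all these products. Choose a countable set $\mathcal V_0\subseteq\mathcal V$ that is dense in $\mathcal V$ for the $C^1$-norm. For a.e. $t$ we have $f(t)\in L^{q'(t,\cdot)}$, $F(t)\in L^{p'(t,\cdot)}$ and

$$
\int_\Omega f(t)\cdot v+F(t):\varepsilon(v)\,dx=0\qquad\text{for all }v\in\mathcal V_0 .
$$

By continuity this extends to all $v\in X^{q,p}(t)$. Given $u\in\mathcal X^{q,p}$, take $v=u(t)$ and integrate over $I$. This shows $\mathcal J(f,F)=0$, and the Hahn–Banach theorem gives the claim. $\square$

Korn's and Poincaré's inequalities are used only for constant $r\in(1,\infty)$, in the form

$$
\|v\|_{L^r(\Omega)}+\|\nabla v\|_{L^r(\Omega)}\le c\,\|\varepsilon(v)\|_{L^r(\Omega)},\qquad v\in W_0^{1,r}(\Omega)^d . \tag{2.1}
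$$

This holds on every bounded open set, by extension by zero.

### 2.3 Young measures

The following is standard; see [Pe, Chapter 6].

**Proposition 2.3.** *Every bounded sequence in $L^1(Q_T)^N$ has a subsequence $(V_n)$ generating a measurable family $(\nu_z)_{z\in Q_T}$ of probability measures on $\mathbb R^N$. For a Carathéodory function $h:Q_T\times\mathbb R^N\to\mathbb R$ and $\overline h(z):=\int h(z,\cdot)\,d\nu_z$ the following hold.*

**(i)** *If $h\ge0$, then $\int_{Q_T}\overline h\,dz\le\liminf_n\int_{Q_T}h(z,V_n(z))\,dz$.*

**(ii)** *If $(h(\cdot,V_n))$ is equi-integrable, then $h(\cdot,V_n)\rightharpoonup\overline h$ in $L^1(Q_T)$.*

## 3 A reflection operator for the symmetric gradient

In this section and the next, $\|\cdot\|_r$ is the norm of $L^r(\mathbb R^{1+d})$, and $(\cdot,\cdot)$ is the scalar product of $L^2(\mathbb R^{1+d})$. The operators $\nabla$, $\operatorname{div}$ and $\Delta$ act in $x$.

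Let $(\tau,\xi)$ be the Fourier variables. For $\alpha>0$ let $H_\alpha$ and $R_{jk}$ be the Fourier multipliers with symbols

$$
\frac1{1+i\tau+\alpha|\xi|^2}\qquad\text{and}\qquad\frac{\xi_j\xi_k}{|\xi|^2}.
$$

The Helmholtz projections are $(P^\perp v)_j:=\sum_kR_{jk}v_k$ and $P:=\mathrm{id}-P^\perp$. Compositions of these operators with derivatives also act on compactly supported distributions, whose Fourier transforms are functions of polynomial growth. The operator identities below are identities between symbols.

**Lemma 3.1.** **(i)** *For $r\in(1,\infty)$, the operators $R_{jk}$, $\partial_tH_\alpha$ and $\alpha\partial_j\partial_kH_\alpha$ are bounded on $L^r(\mathbb R^{1+d})$, with bounds depending only on $d$ and $r$.*

**(ii)** *Let $1<s<\frac{d+2}{d+1}$. If the functions $f_n$ are supported in a fixed compact set and $f_n\rightharpoonup0$ in $L^1$, then $\|H_\alpha f_n\|_s+\|\nabla H_\alpha f_n\|_s\to0$.*

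*Proof.* **ad (i)** For $\alpha=1$ this follows from the Marcinkiewicz multiplier theorem [St, Chapter IV]. A dilation in $x$ shows that the norms do not depend on $\alpha$.

**ad (ii)** The operator $H_\alpha$ is the convolution with $\chi_{\{t>0\}}e^{-t}(4\pi\alpha t)^{-d/2}e^{-|x|^2/(4\alpha t)}$. This kernel and its spatial derivatives of first order belong to $L^s$, because $s+d(s-1)<2$. Let $k$ be one of these functions and let $\tilde k\in C_0^\infty(\mathbb R^{1+d})$. The functions $\tilde k*f_n$ are uniformly bounded, are supported in a fixed compact set, and tend to zero point-wise. Hence

$$
\limsup_n\|k*f_n\|_s\le\|k-\tilde k\|_s\sup_n\|f_n\|_1 ,
$$

and the right-hand side can be made arbitrarily small. $\square$

Set

$$
\mathcal L_\alpha v:=v+\partial_tv-\alpha\operatorname{div}\varepsilon(v),\qquad K_\alpha:=H_{\alpha/2}P+(1-\kappa)H_\alpha P^\perp .
$$

Since $\operatorname{div}\varepsilon(v)=\frac12\Delta Pv+\Delta P^\perp v$, we have

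$$
K_\alpha\mathcal L_\alpha=\mathcal L_\alpha K_\alpha=\mathrm{id}-\kappa P^\perp . \tag{3.1}
$$

**Proposition 3.2.** *The operator*

$$
U_\alpha A:=A+2\alpha\,\varepsilon(K_\alpha\operatorname{div}A),
$$

*acting on $\mathbb M$-valued fields, has the following properties for every $\alpha>0$.*

**(i)** *$\|U_\alpha A\|_r\le c(d,r)\|A\|_r$ for all $r\in(1,\infty)$.*

**(ii)** *$\|U_\alpha A\|_2\le\|A\|_2$.*

*Proof.* Part (i) follows from Lemma 3.1 (i). For (ii) it suffices to consider $A\in C_0^\infty(\mathbb R^{1+d},\mathbb M)$. Then $v:=K_\alpha\operatorname{div}A$ and all its derivatives belong to $L^2$, and $\kappa P^\perp v=0$. By (3.1),

$$
\|v\|_2^2+\alpha\|\varepsilon(v)\|_2^2=(\mathcal L_\alpha v,v)=(\operatorname{div}A,v)=-(A,\varepsilon(v)).
$$

Consequently,

$$
\|U_\alpha A\|_2^2=\|A\|_2^2+4\alpha(A,\varepsilon(v))+4\alpha^2\|\varepsilon(v)\|_2^2=\|A\|_2^2-4\alpha\|v\|_2^2 .\qquad\square
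$$

## 4 Point-wise compensated compactness

Throughout this section we consider sequences with the following properties, for some constant $\sigma>1$.

- **(C.1)** $u_n\to u$ in $L^\sigma(Q_T)^d$, while $\varepsilon(u_n)\rightharpoonup\varepsilon(u)$ and $\Sigma_n\rightharpoonup\Sigma$ in $L^\sigma(Q_T,\mathbb M)$.
- **(C.2)** $G_n\to G$ in $L^\sigma(Q_T,\mathbb M)$ and $g_n\rightharpoonup g$ in $L^1(Q_T)^d$.
- **(C.3)** $\kappa\operatorname{div}u_n=0$, and for all $\phi\in C_0^\infty(Q_T)^d$ with $\kappa\operatorname{div}\phi=0$,
$$
\int_{Q_T}-u_n\cdot\partial_t\phi+(\Sigma_n+G_n):\varepsilon(\phi)\,dz=\int_{Q_T}g_n\cdot\phi\,dz .
$$

No initial or boundary conditions are imposed. We write

$$
w_n:=u_n-u,\qquad E_n:=\varepsilon(w_n),\qquad Z_n:=\Sigma_n-\Sigma .
$$

Products with cut-off or indicator functions are extended by zero to $\mathbb R^{1+d}$. The letter $s$ denotes a number with

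$$
1<s<\min\Big\{\sigma,\frac{d+2}{d+1}\Big\}. \tag{4.1}
$$

In particular $s<2<s'$.

**Lemma 4.1** (Localization to measurable sets)**.** *For every $\alpha>0$ and every measurable set $M\subseteq Q_T$,*

$$
\big\|U_\alpha\big(\chi_M(Z_n-\alpha E_n)\big)-\chi_M(Z_n+\alpha E_n)\big\|_s\to0 .
$$

*Proof.* **Step 1: The pressure.** Put $N_n:=Z_n+G_n-G$ and $h_n:=g_n-g$, and consider the distribution

$$
r_n:=\partial_tw_n-\operatorname{div}N_n-h_n\quad\text{on }Q_T .
$$

We claim that

$$
\|\nabla K_\alpha(\zeta r_n)\|_s\to0\qquad\text{for every }\zeta\in C_0^\infty(Q_T). \tag{4.2}
$$

The limits $u,\Sigma,G,g$ also satisfy (C.3). So if $\kappa=0$, then $r_n=0$ and there is nothing to prove. If $\kappa=1$, testing with the solenoidal fields $\partial_j\psi\,e_k-\partial_k\psi\,e_j$, $\psi\in C_0^\infty(Q_T)$, gives $\partial_jr_{n,k}=\partial_kr_{n,j}$. In view of the identity

$$
\partial_l(Pv)_k=\sum_jR_{lj}(\partial_jv_k-\partial_kv_j),
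$$

we obtain

$$
\partial_l\big(K_\alpha(\zeta r_n)\big)_k=\sum_jR_{lj}H_{\alpha/2}\big(r_{n,k}\,\partial_j\zeta-r_{n,j}\,\partial_k\zeta\big).
$$

It therefore suffices to show $\|H_{\alpha/2}(\psi r_n)\|_s\to0$ for every $\psi\in C_0^\infty(Q_T)$. By the product rule,

$$
\psi r_n=\partial_t(\psi w_n)-\operatorname{div}(\psi N_n)-\big[w_n\partial_t\psi-N_n\nabla\psi+\psi h_n\big]. \tag{4.3}
$$

Lemma 3.1 (i) applies to the first term, since $\|\psi w_n\|_s\to0$. Lemma 3.1 (ii) applies to the other two, since $\psi N_n$ and the bracket tend weakly to zero in $L^1$. This proves (4.2).

**Step 2: Smooth cut-off functions.** Let $\zeta\in C_0^\infty(Q_T)$. From (4.3) and $\varepsilon(\zeta w_n)=\zeta E_n+[w_n\otimes\nabla\zeta]^{\rm sym}$ we get

$$
\mathcal L_\alpha(\zeta w_n)=\operatorname{div}\big(\zeta(Z_n-\alpha E_n)\big)+\operatorname{div}\Gamma_n+f_n+\zeta r_n, \tag{4.4}
$$

where

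$$
\begin{aligned}
\Gamma_n&:=\zeta(G_n-G)-\alpha[w_n\otimes\nabla\zeta]^{\rm sym}\to0&&\text{in }L^s,\\
f_n&:=(\zeta+\partial_t\zeta)w_n-N_n\nabla\zeta+\zeta h_n\rightharpoonup0&&\text{in }L^1 .
\end{aligned}
$$

Apply $\varepsilon(K_\alpha\,\cdot)$ to (4.4). The contributions of the last three terms tend to zero in $L^s$, by Lemma 3.1 (i), Lemma 3.1 (ii) and (4.2), respectively. By (3.1), the left-hand side becomes

$$
\zeta E_n+[w_n\otimes\nabla\zeta]^{\rm sym}-\kappa\,\varepsilon(P^\perp(\zeta w_n)).
$$

Here the second term tends to zero in $L^s$. So does the third, because for $\kappa=1$ we have $\partial_l(P^\perp(\zeta w_n))_k=R_{lk}(w_n\cdot\nabla\zeta)$. Thus

$$
\big\|\varepsilon\big(K_\alpha\operatorname{div}(\zeta(Z_n-\alpha E_n))\big)-\zeta E_n\big\|_s\to0 .
$$

After multiplication by $2\alpha$, this is the assertion with $\zeta$ in place of $\chi_M$.

**Step 3: Measurable sets.** By Hölder's inequality,

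$$
\sup_n\|(\chi_M-\zeta)(Z_n\pm\alpha E_n)\|_s\le\|\chi_M-\zeta\|_{\frac{s\sigma}{\sigma-s}}\,\sup_n\|Z_n\pm\alpha E_n\|_{L^\sigma(Q_T)} .
$$

A suitable $\zeta\in C_0^\infty(Q_T)$ makes this arbitrarily small. Since $U_\alpha$ is bounded on $L^s$, the assertion follows from Step 2. $\square$

Fix a continuous function $\vartheta:[0,\infty)\to[0,1]$ with $\vartheta=1$ on $[0,1]$ and $\vartheta=0$ on $[2,\infty)$. For $\lambda,\ell>0$ put

$$
\rho_{\lambda,\ell}(A,B):=\max\Big\{\frac{|A|}\lambda,\frac{|B|}\ell\Big\},\qquad\Psi_s(\rho):=\min\{\rho^s,\rho^{s'}\}.
$$

**Proposition 4.2.** *Suppose that $(E_n,Z_n)$ generates the Young measure $(\mu_z)$. There are a constant $c=c(d,s)$ and a null set such that, for all $z\in Q_T$ outside this set and all $\lambda,\ell>0$,*

$$
\int\vartheta(\rho_{\lambda,\ell})^2\,A:B\;d\mu_z(A,B)\le c\,\lambda\ell\int\Psi_s(\rho_{\lambda,\ell})\,d\mu_z(A,B). \tag{4.5}
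$$

*Proof.* Fix $\lambda,\ell>0$ and a measurable set $M\subseteq Q_T$. Define

$$
U:=U_{\ell/\lambda},\qquad V_n^\pm:=\chi_M\Big(\frac{Z_n}\ell\pm\frac{E_n}\lambda\Big),\qquad\rho_n:=\rho_{\lambda,\ell}(E_n,Z_n),\qquad\vartheta_n:=\vartheta(\rho_n).
$$

Lemma 4.1 gives $\|V_n^+-UV_n^-\|_s\to0$. Below, $c$ depends only on $d$ and $s$. Since $|V_n^\pm|\le2\chi_M\rho_n$, we have

$$
|\vartheta_nV_n^\pm|^{s'}+|(1-\vartheta_n)V_n^\pm|^s\le c\,\chi_M\Psi_s(\rho_n). \tag{4.6}
$$

The fields $\vartheta_nV_n^\pm$ are bounded and have bounded support. Hence

$$
D_n^\pm:=\vartheta_nV_n^+\pm U(\vartheta_nV_n^-)
$$

belong to $L^r$ for all $r\in(1,\infty)$. Proposition 3.2 (ii) and Young's inequality yield

$$
\begin{aligned}
\frac4{\lambda\ell}\int_M\vartheta_n^2\,E_n:Z_n\,dz
&=\|\vartheta_nV_n^+\|_2^2-\|\vartheta_nV_n^-\|_2^2\\
&\le\|\vartheta_nV_n^+\|_2^2-\|U(\vartheta_nV_n^-)\|_2^2\\
&=(D_n^+,D_n^-)\le\|D_n^+\|_{s'}^{s'}+\|D_n^-\|_s^s .
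\end{aligned}
$$

We estimate $D_n^+$ directly by Proposition 3.2 (i) and (4.6). For $D_n^-$ we use the same two facts after writing

$$
D_n^-=(V_n^+-UV_n^-)-(1-\vartheta_n)V_n^++U\big((1-\vartheta_n)V_n^-\big).
$$

The bounds for $U$ do not depend on $\ell/\lambda$, so we arrive at

$$
\frac4{\lambda\ell}\int_M\vartheta_n^2\,E_n:Z_n\,dz\le c\int_M\Psi_s(\rho_n)\,dz+c\,\|V_n^+-UV_n^-\|_s^s .
$$

The integrand on the left is uniformly bounded, and $\Psi_s(\rho_n)\le\rho_n^s$ is bounded in $L^{\sigma/s}(Q_T)$. By Proposition 2.3 (ii), letting $n\to\infty$ gives (4.5) integrated over $M$. As $M$ is arbitrary, (4.5) holds for a.e. $z$.

Now discard the exceptional sets of all rational pairs $(\lambda,\ell)$, and also the null set where $\mu_z$ has an infinite moment of order $s$. At each remaining point, both sides of (4.5) are continuous in $(\lambda,\ell)$ by dominated convergence. So (4.5) holds there for all $\lambda,\ell>0$. $\square$

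**Theorem 4.3.** *Assume (C.1)–(C.3), and let $(\varepsilon(u_n),\Sigma_n)$ generate the Young measure $(\nu_z)$. Then the following holds for a.e. $z\in Q_T$. If*

$$
\int|A|^r+|B|^{r'}\,d\nu_z(A,B)<\infty \tag{4.7}
$$

*for some $r\in(1,\infty)$, which may depend on $z$, then*

$$
\int A:B\;d\nu_z(A,B)=\varepsilon(u)(z):\Sigma(z). \tag{4.8}
$$

*Proof.* By Proposition 2.3 (ii), $\nu_z$ has barycentre $(\varepsilon(u)(z),\Sigma(z))$, and $(E_n,Z_n)$ generates the translate $\mu_z$ of $\nu_z$ with barycentre zero. Condition (4.7) carries over to $\mu_z$, and (4.8) is equivalent to $\int A:B\,d\mu_z=0$.

Let $z$ lie outside the null sets of Proposition 4.2 for all rational $s$ satisfying (4.1), and assume (4.7) at $z$. Choose such an $s$ with $s<\min\{r,r'\}$. Then $r$ and $r'$ both lie in $(s,s')$. For $k\in\mathbb N$ apply (4.5) with

$$
\lambda:=k^{1/r},\qquad\ell:=k^{1/r'},\qquad\text{so that }\lambda\ell=k .
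$$

Since $|A:B|\le|A|^r+|B|^{r'}$, the left-hand side of (4.5) tends to $\int A:B\,d\mu_z$ as $k\to\infty$.

On the right-hand side we use $\Psi_s(\rho_{\lambda,\ell})\le\Psi_s(|A|/\lambda)+\Psi_s(|B|/\ell)$. For $A\ne0$,

$$
k\,\Psi_s\Big(\frac{|A|}\lambda\Big)=|A|^r\min\Big\{\Big(\frac{|A|}\lambda\Big)^{s-r},\Big(\frac{|A|}\lambda\Big)^{s'-r}\Big\}.
$$

Because $s<r<s'$, this is at most $|A|^r$ and tends to zero as $k\to\infty$. In the same way, $k\Psi_s(|B|/\ell)$ is at most $|B|^{r'}$ and tends to zero. Dominated convergence gives $\int A:B\,d\mu_z\le0$.

Finally, (C.1)–(C.3) are preserved if we replace $t$ by $T-t$ and change the signs of $\Sigma_n$, $G_n$ and $g_n$. Applied to the new sequences, the above argument gives the opposite inequality. $\square$

**Corollary 4.4.** *Let $p$ be admissible and let $S$ satisfy (S.1)–(S.4). Assume (C.1)–(C.3) with $\Sigma_n=S(\cdot,\varepsilon(u_n))$, and let $(\varepsilon(u_n))$ be bounded in $L^{p(\cdot,\cdot)}(Q_T,\mathbb M)$. Then $\Sigma=S(\cdot,\varepsilon(u))$ a.e. in $Q_T$. Moreover, for every measurable $M\subseteq Q_T$,*

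$$
\int_M\Sigma:\varepsilon(u)\,dz\le\liminf_{n\to\infty}\int_M\Sigma_n:\varepsilon(u_n)\,dz . \tag{4.9}
$$

*Proof.* Pass to a subsequence that realizes the lower limit and generates a Young measure $(\nu_z)$. Proposition 2.3 (i) with $h=|B-S(z,A)|$ shows that $\nu_z$ is concentrated on the graph of $S(z,\cdot)$ for a.e. $z$. With $h=|A|^{p(z)}+|B|^{p'(z)}$ and (S.2), it shows that (4.7) holds with $r=p(z)$ for a.e. $z$. Hence (4.8) holds almost everywhere.

For a.e. $z$ and all $C\in\mathbb M$, (S.4) and (4.8) give

$$
0\le\int(B-S(z,C)):(A-C)\,d\nu_z=\big(\Sigma(z)-S(z,C)\big):\big(\varepsilon(u)(z)-C\big).
$$

Take $C=\varepsilon(u)(z)-\delta C'$ with arbitrary $C'\in\mathbb M$, divide by $\delta>0$ and let $\delta\to0$. By (S.1) we obtain $\Sigma(z)=S(z,\varepsilon(u)(z))$.

Inequality (4.9) follows from (4.8) and Proposition 2.3 (i), applied to the non-negative function $h=\chi_M(z)\,(S(z,A):A+c_1(z))$. $\square$

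## 5 Generalized time derivative and abstract existence result

In this section $q$ and $p$ are admissible and $\mathcal X:=\mathcal X^{q,p}$. The time slice spaces are not assumed to embed into $Y$. Let $\mathcal T$ be the span of the products $\varphi v$ with $\varphi\in C^\infty(\overline I)$ and $v\in\mathcal V$.

**Definition 5.1.** The space $\mathcal W$ consists of all $u\in\mathcal X$ for which there are $u^*\in\mathcal X^*$ and $y_0,y_T\in Y$ with

$$
\langle u^*,\phi\rangle+\int_{Q_T}u\cdot\partial_t\phi\,dz=(y_T,\phi(T))_Y-(y_0,\phi(0))_Y\qquad\text{for all }\phi\in\mathcal T. \tag{5.1}
$$

By Lemma 2.2 and the density of $\mathcal V$ in $Y$, these three elements are determined by $u$. We denote them by $\frac{du}{dt}$, $\gamma_0u$ and $\gamma_Tu$.

Under the hypotheses of [KR, Section 7], the results of [KR, Section 6] show that $\mathcal W$ is the Bochner–Sobolev space used there and that $\gamma_0$ is its initial trace. The next theorem therefore contains the abstract existence theorem of [KR]. For rough exponents we have no integration by parts on all of $\mathcal W$. Instead we select a maximal monotone realization of the time derivative, in the spirit of [AZ].

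**Theorem 5.2.** *Let $\mathcal A:\mathcal W\to\mathcal X^*$ satisfy (A.1)–(A.3) with $D=\mathcal W$ and $L=\frac d{dt}$. Then for all $f^*\in\mathcal X^*$ and $u_0\in Y$ there is $u\in\mathcal W$ with*

$$
\frac{du}{dt}+\mathcal Au=f^*,\qquad\gamma_0u=u_0 .
$$

*Proof.* **Step 1: Choice of a domain.** On $\mathcal X\times\mathcal X^*\times Y\times Y$ consider the continuous quadratic form

$$
\mathcal Q(u,u^*,y_0,y_T):=\langle u^*,u\rangle+\tfrac12\|y_0\|_Y^2-\tfrac12\|y_T\|_Y^2 .
$$

It vanishes on the subspace $\mathcal M_0:=\{(\phi,\mathcal J(\partial_t\phi,0),\phi(0),\phi(T))\mid\phi\in\mathcal T\}$. By Zorn's lemma there is a maximal linear subspace $\mathcal M\supseteq\mathcal M_0$ on which $\mathcal Q\ge0$. By maximality it is closed.

For $m\in\mathcal M$ and $m_0\in\mathcal M_0$, the function $\tau\mapsto\mathcal Q(m+\tau m_0)$ is affine and non-negative on $\mathbb R$. Its slope is thus zero, which is exactly (5.1). So $\mathcal M$ is the graph of $(\frac d{dt},\gamma_0,\gamma_T)$ over a subspace $D$ with $\mathcal T\subseteq D\subseteq\mathcal W$. Let $L$ be the restriction of $\frac d{dt}$ to $D$.

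**Step 2: Conditions (L.1) and (L.2).** The space $D$ is dense in $\mathcal X$ by Lemma 2.2, and $\gamma_0(D)\supseteq\mathcal V$. For $u\in D$ we have

$$
\|\gamma_Tu\|_Y^2\le\|\gamma_0u\|_Y^2+2\langle Lu,u\rangle .
$$

This gives (L.2). Applied to differences, it shows that $(\gamma_Tu_n)$ converges whenever $(u_n,Lu_n,\gamma_0u_n)$ does. Since $\mathcal M$ is closed, (L.1) follows.

**Step 3: Condition (L.3).** In the variables $y:=(y_0+y_T)/\sqrt2$ and $y^*:=(y_0-y_T)/\sqrt2$ we have $\mathcal Q=\langle u^*,u\rangle+(y^*,y)_Y$. Thus $\mathcal M$ becomes a monotone subset of $(\mathcal X\times Y)\times(\mathcal X^*\times Y)$. It is maximal monotone: if $\mathcal Q(m'-m)\ge0$ for all $m\in\mathcal M$, then $\mathcal Q\ge0$ on $\mathbb Rm'+\mathcal M$ by homogeneity, so that $m'\in\mathcal M$.

Renorm $\mathcal X$ as in Section 2.1, with duality mapping $J$, and give $\mathcal X\times Y$ the $\ell^2$-product norm. Its duality mapping is $(u,y)\mapsto(Ju,y)$. By Rockafellar's criterion, for every $g^*\in\mathcal X^*$ some element of $\mathcal M$ satisfies $u^*+Ju=g^*$ and $y^*+y=0$. The second equation means $y_0=0$. Hence $L+J$ maps $D\cap\ker\gamma_0$ onto $\mathcal X^*$. As $L$ is monotone on this space, the same criterion gives (L.3).

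The theorem now follows from Proposition 2.1, applied to $\mathcal A|_D$. $\square$

## 6 Application

We return to (1.1) and (1.2). Under our hypotheses neither $b(\cdot,u)$ nor the convective term need define a functional on the energy space. We therefore regularize and pass to the limit with Corollary 4.4. In this section $p$ is admissible, $q:=p^-$ and $Q_t:=(0,t)\times\Omega$. By $C_w(\overline I,Y)$ we denote the weakly continuous functions with values in $Y$.

**Theorem 6.1.** *Let $\Omega\subseteq\mathbb R^d$, $d\ge2$, be open and bounded, and let $p$ be measurable with $1<p^-\le p^+<\infty$. Assume (S.1)–(S.4) and (B.1)–(B.3). Let either $\kappa=0$, or $\kappa=1$ and $p^->\frac{2d}{d+2}$. Then for all $u_0\in Y$, $f\in L^{q'}(Q_T)^d$ and $F\in L^{p'(\cdot,\cdot)}(Q_T,\mathbb M)$ there is*

$$
u\in\mathcal X^{q,p}\cap C_w(\overline I,Y)\cap L^{p_\sharp}(Q_T)^d
$$

*such that $b(\cdot,u)$ and $b(\cdot,u)\cdot u$ are integrable and the following hold.*

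**(i)** *For all $\phi\in C_0^\infty([0,T)\times\Omega)^d$ with $\kappa\operatorname{div}\phi=0$,*

$$
\begin{aligned}
&\int_{Q_T}-u\cdot\partial_t\phi+\big(S(\cdot,\varepsilon(u))-\kappa\,u\otimes u\big):\varepsilon(\phi)+b(\cdot,u)\cdot\phi\,dz\\
&\qquad=(u_0,\phi(0))_Y+\int_{Q_T}f\cdot\phi+F:\varepsilon(\phi)\,dz .
\end{aligned}
$$

**(ii)** *For every $t\in\overline I$,*

$$
\tfrac12\|u(t)\|_Y^2+\int_{Q_t}S(\cdot,\varepsilon(u)):\varepsilon(u)+b(\cdot,u)\cdot u\,dz\le\tfrac12\|u_0\|_Y^2+\int_{Q_t}f\cdot u+F:\varepsilon(u)\,dz .
$$

**(iii)** *$\|u(t)-u_0\|_Y\to0$ as $t\to0$.*

*Proof.* **Step 1: Approximation.** Let $m:=\max\{p^+,3\}$, and let $V$ be the closure of $\mathcal V$ in $W_0^{1,m}(\Omega)^d$. Then $V\hookrightarrow Y\hookrightarrow V^*$ is an evolution triple. Put

$$
X:=L^m(I,V),\qquad D:=\{u\in X\mid u'\in X^*\},\qquad Lu:=u',\qquad\gamma_0u:=u(0).
$$

It is classical that $D\hookrightarrow C(\overline I,Y)$, that integration by parts holds on $D$, and that (L.1)–(L.3) are satisfied [Ze, Chapters 23 and 32]. By the Aubin–Lions lemma, $D$ embeds compactly into $L^m(Q_T)^d$. Since $m\ge p^+$, we also have $X\subseteq\mathcal X^{q,p}$.

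Set $b_n:=b/(1+\frac1n|b|)$. Then $|b_n|\le n$, and $b_n$ satisfies (B.1)–(B.3) with the same $\eta_\delta$ and $c_2$. Define $\mathcal A_n:X\to X^*$ by

$$
\langle\mathcal A_nu,\phi\rangle:=\int_{Q_T}\Big(S(\cdot,\varepsilon(u))+\tfrac1n|\varepsilon(u)|^{m-2}\varepsilon(u)-\kappa\,u\otimes u\Big):\varepsilon(\phi)+b_n(\cdot,u)\cdot\phi\,dz .
$$

The first two terms define a bounded, continuous and monotone operator, because $m\ge p^+$. The last two define a bounded and continuous mapping $L^m(Q_T)^d\to X^*$, because $m\ge3$. Together with the compact embedding of $D$, this gives (A.2) and (A.3) with $\theta=0$. Moreover, $\kappa\int_\Omega v\otimes v:\varepsilon(v)\,dx=0$ for $v\in V$, so (S.3), (B.3) and (2.1) give (A.1).

Proposition 2.1 provides $u_n\in D$ with $u_n'+\mathcal A_nu_n=\mathcal J(f,F)$ in $X^*$ and $u_n(0)=u_0$. In particular, (C.3) holds with

$$
\Sigma_n:=S(\cdot,\varepsilon(u_n)),\qquad G_n:=\tfrac1n|\varepsilon(u_n)|^{m-2}\varepsilon(u_n)-\kappa\,u_n\otimes u_n-F,\qquad g_n:=f-b_n(\cdot,u_n).
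$$

**Step 2: A priori estimates.** Testing with $\chi_{(0,t)}u_n$ gives, for all $t\in\overline I$,

$$
\begin{aligned}
&\tfrac12\|u_n(t)\|_Y^2+\int_{Q_t}\Sigma_n:\varepsilon(u_n)+\tfrac1n|\varepsilon(u_n)|^m+b_n(\cdot,u_n)\cdot u_n\,dz\\
&\qquad=\tfrac12\|u_0\|_Y^2+\int_{Q_t}f\cdot u_n+F:\varepsilon(u_n)\,dz .
\end{aligned} \tag{6.1}
$$

From now on $c$ is independent of $n$. By Young's inequality, (2.1) with $r=q$, and $|A|^q\le1+|A|^{p(z)}$, the right-hand side is at most $\frac{c_0}2\int_{Q_t}|\varepsilon(u_n)|^{p(z)}\,dz+c$. Using (S.2), (S.3) and $|b_n(z,a)\cdot a|\le b_n(z,a)\cdot a+2c_2(z)$, we obtain

$$
\sup_{t\in\overline I}\|u_n(t)\|_Y^2+\int_{Q_T}|\varepsilon(u_n)|^{p(z)}+|\Sigma_n|^{p'(z)}+\tfrac1n|\varepsilon(u_n)|^m+|b_n(\cdot,u_n)\cdot u_n|\,dz\le c . \tag{6.2}
$$

By (2.1), $(u_n)$ is bounded in $\mathcal X^{q,p}$ and in $L^q(I,W_0^{1,q}(\Omega)^d)$. It is also bounded in $L^{p_\sharp}(Q_T)^d$. For $p_\sharp=2$ this is contained in (6.2). Otherwise it follows from the Gagliardo–Nirenberg inequality

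$$
\int_\Omega|v|^{q\frac{d+2}d}\,dx\le c\,\|v\|_{L^2(\Omega)}^{2q/d}\|\nabla v\|_{L^q(\Omega)}^q,\qquad v\in W_0^{1,q}(\Omega)^d .
$$

Consequently, (B.2) gives

$$
\int_M|b_n(\cdot,u_n)|\,dz\le c\,\delta+\int_M\eta_\delta\,dz
$$

for every $\delta>0$ and every measurable $M\subseteq Q_T$. So $(g_n)$ is equi-integrable. Furthermore, (6.2) implies

$$
\big\|\tfrac1n|\varepsilon(u_n)|^{m-1}\big\|_{L^{m'}(Q_T)}\le c\,n^{-1/m}. \tag{6.3}
$$

Fix $\sigma>1$ with $\sigma\le\min\{q,m'\}$ and, if $\kappa=1$, with $2\sigma<p_\sharp$. The latter is possible because $p^->\frac{2d}{d+2}$ means $p_\sharp>2$. Then $(\varepsilon(u_n))$, $(\Sigma_n)$ and $(G_n)$ are bounded in $L^\sigma(Q_T,\mathbb M)$.

**Step 3: Compactness.** For $v\in\mathcal V$ we have

$$
\frac d{dt}(u_n(t),v)_Y=\int_\Omega g_n(t)\cdot v-(\Sigma_n+G_n)(t):\varepsilon(v)\,dx .
$$

By Step 2 the right-hand sides are equi-integrable on $I$, so the functions $(u_n(\cdot),v)_Y$ are equicontinuous. The Arzelà–Ascoli theorem, (6.2) and the density of $\mathcal V$ in the separable space $Y$ yield a subsequence and $u\in C_w(\overline I,Y)$ with

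$$
u_n(t)\rightharpoonup u(t)\quad\text{in }L^2(\Omega)^d\quad\text{for every }t\in\overline I . \tag{6.4}
$$

In particular $u(0)=u_0$. By reflexivity we may also assume that $u_n\rightharpoonup u$ in $\mathcal X^{q,p}$ and in $L^{p_\sharp}(Q_T)^d$, and that $\Sigma_n\rightharpoonup\Sigma$ in $L^{p'(\cdot,\cdot)}(Q_T,\mathbb M)$.

For the strong convergence we follow Landes and Mustonen [LM]. Extend $u_n$ and $u$ by zero, and let $\omega_h$ be a standard mollifier in $x$. By (6.2) and (6.4), $\omega_h*u_n\to\omega_h*u$ point-wise and boundedly for each $h>0$. In addition,

$$
\|u_n-\omega_h*u_n\|_{L^q(Q_T)}\le h\|\nabla u_n\|_{L^q(Q_T)}\le c\,h .
$$

Hence $u_n\to u$ in $L^q(Q_T)^d$ and, for a further subsequence, almost everywhere.

It follows that $b_n(\cdot,u_n)\to b(\cdot,u)$ almost everywhere, and thus in $L^1(Q_T)^d$ by Vitali's theorem. If $\kappa=1$, then $2\sigma<p_\sharp$ and Vitali's theorem give $u_n\otimes u_n\to u\otimes u$ in $L^\sigma(Q_T,\mathbb M)$. In view of (6.3), conditions (C.1) and (C.2) hold with

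$$
G:=-\kappa\,u\otimes u-F,\qquad g:=f-b(\cdot,u).
$$

**Step 4: Passage to the limit.** Corollary 4.4 gives $\Sigma=S(\cdot,\varepsilon(u))$. Test the equation for $u_n$ with a function $\phi$ as in (i), integrate by parts in time and let $n\to\infty$. This proves (i).

By Fatou's lemma and (6.2), $b(\cdot,u)\cdot u$ is integrable. In (6.1) drop the term $\frac1n|\varepsilon(u_n)|^m$ and take the lower limit. We use (6.4) for the first term, (4.9) with $M=Q_t$ for the stress term, and Fatou's lemma with (B.3) for the lower-order term. The right-hand side converges, since $u_n\rightharpoonup u$ in $\mathcal X^{q,p}$. This proves (ii).

Finally, (ii) implies $\limsup_{t\to0}\|u(t)\|_Y\le\|u_0\|_Y$. Together with $u(t)\rightharpoonup u_0$, this gives (iii). $\square$

**Remark 6.2.** **(i)** Theorem 6.1 contains Theorem 1.1, including the time regularity obtained in [KR]. Under the hypotheses of Theorem 1.1, $u\in L^{p_\sharp}(Q_T)^d$ implies $b(\cdot,u)\in L^{q'}(Q_T)^d$. So $u$ has the generalized time derivative $\mathcal J(f-b(\cdot,u),F-S(\cdot,\varepsilon(u)))\in(\mathcal X^{q,p})^*$, and [KR, Section 6] gives $u\in C(\overline I,Y)$.

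**(ii)** The bound $p^->\frac{2d}{d+2}$ was used only for the convective term. If that term is omitted, the same proof solves the unsteady $p(\cdot,\cdot)$-Stokes equations for every admissible exponent. For $d=2$ the bound is automatic, so (1.2) is then solvable for every admissible exponent.
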